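\documentclass{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newtheoremstyle{titled}{\medskipamount}{\medskipamount}{\upshape}{}%
  {\bfseries}{.}{.5em}{\thmnumber{#2\;}\thmnote{#3}}
\theoremstyle{titled}
\newtheorem{pg}[thm]{}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Nhat}{\widehat{N}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Ek}{\operatorname{E}_R(k)}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
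\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[A direct proof of the Bass equality]{A direct proof of the Bass
  equality for Gorenstein injective dimension over local homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $R\to S$ be a local homomorphism. Christensen and Wu proved that
  the Gorenstein injective dimension over $R$ of a nonzero finitely
  generated $S$-module is either infinite or equal to the depth of
  $R$. We derive this from Baer's criterion and Nakayama's lemma, and
  we recover their full theorem on complexes without the use of
  dualizing complexes.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Over a commutative noetherian local ring, all nonzero finitely
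generated modules of finite injective dimension have the same
injective dimension, namely the depth of the ring. This theorem of
Bass~\cite{Bas} has a short proof, which plays right exactness of the
last nonvanishing Ext functor against Nakayama's lemma. For the
Gorenstein injective dimension there need not be a last nonvanishing
Ext functor, and the corresponding equality has been reached by longer
routes. The purpose of this note is to show that the classical argument
can be made to work.

All rings below are commutative and noetherian. Let
$\varphi\colon (R,\fm,k)\to(S,\fn)$ be a local homomorphism of local
rings, so that $\varphi(\fm)\subseteq\fn$, and view $S$-modules as
$R$-modules through $\varphi$. We give a new proof of the following
result of Christensen and Wu~\cite{CW}, which settled
\cite[Question~6.2]{survey}.

\begin{thm*}
  If $N\ne 0$ is a finitely generated $S$-module and $\Gid_R N$ is
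  finite, then
  \begin{equation*}
    \Gid_R N \:=\: \depth R\:.
  \end{equation*}
\end{thm*}

\noindent
The complete statement, Theorem~\ref{main}, applies to complexes and
includes two more equalities. Its precursor for injective dimension is
due to Takahashi and Yoshino \cite[5.2]{TY}; see also Avramov,
Iyengar, and Miller \cite[Thm.~2.1]{AIM}. The case where $\varphi$ is
the identity is due to Khatami, Tousi, and Yassemi
\cite[Cor.~2.5]{KTY} for modules and to Christensen and
Sather-Wagstaff \cite[Cor.~2.3]{CSW} for complexes.

The proofs in \cite{KTY,CSW,CW} share a plan: obtain the equality over
$\Rhat$ by means of a dualizing complex, and bring it down to $R$ with
a Chouinard formula. In \cite{CW} this also takes regular
factorizations, the description of finite Gorenstein dimensions by
Auslander and Bass categories, and the transfer of those categories
along regular homomorphisms. None of these tools is used here, and
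neither is any earlier case of the theorem. We work over $R$ itself.
With $g=\Gid_R N$, we map a right exact functor to $\Ext^g_R(-,N)$ and
apply Nakayama's lemma to the \emph{image} of this map, which inherits
divisibility from the source and finiteness from the target.
Completion is needed only for the one equality in Theorem~\ref{main}
that mentions it.

\section{Preliminaries}

\noindent
Complexes are indexed homologically, and $\simeq$ denotes isomorphism
in the derived category $\Der(R)$ of a ring $R$. For an $R$-complex $X$
and an $R$-module $T$ we put
\begin{equation*}
  \inf X = \inf\{i \mid \HH_i(X)\ne 0\} \quad\text{and}\quad
  \Ext_R^i(T,X)=\HH_{-i}(\RHom_R(T,X))\:.
\end{equation*}
An \emph{injective resolution} of a complex $X$ with bounded homology
is a quasi-isomorphism $X\to I$, where $I$ consists of injective
modules and $I_i=0$ for $i\gg0$. This section lists all that we need
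to know about Gorenstein injective dimension.

\begin{pg}[Totally acyclic complexes]
  \label{tac}
  Let $U$ be an acyclic complex of injective $R$-modules. Then
  $\Hom_R(T,U)$ is acyclic for every module $T$ of finite projective
  dimension. Indeed, this is clear for projective $T$, and it follows
  in general by induction, since $\Hom_R(-,U)$ is exact. If
  $\Hom_R(T,U)$ is also acyclic for every injective module $T$, then
  $U$ is \emph{totally acyclic}. The modules of cycles in such
  complexes are the \emph{Gorenstein injective} modules of Enochs and
  Jenda~\cite{EJ}. Injective modules are Gorenstein injective.
\end{pg}

\begin{pg}[Gorenstein injective dimension]
  \label{gid}
  Let $X$ be an $R$-complex with bounded homology. By definition,
  $\Gid_R X$ is the infimum of the integers $n$ such that $X\simeq G$
  for a bounded complex $G$ of Gorenstein injective modules with
  $G_i=0$ for $i<-n$. If $\HH(X)=0$, then $\Gid_R X=-\infty$, and we
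  count this value as finite. If $g=\Gid_R X$ is an integer, then the
  following hold by Christensen, Frankild, and Holm
  \cite[Thm.~3.3]{CFH}.
  \begin{enumerate}
  \item[(a)] For every injective resolution $X\to I$, the module of
    cycles in $I_{-g}$ is Gorenstein injective.
  \item[(b)] One has $\Ext_R^i(T,X)=0$ for $i>g$ if the module $T$ is
    injective or has finite projective dimension.
  \item[(c)] One has $\Ext_R^g(E,X)\ne0$ for some injective module $E$.
  \end{enumerate}
\end{pg}

\begin{pg}[Extensions and products]
  \label{closure}
  If two of the complexes in a short exact sequence have finite
  Gorenstein injective dimension, then so does the third; see
  \cite[Prop.~9.2.15]{book}. If $X$ has finite Gorenstein injective
  dimension, then so does every product of copies of $X$, because
  products preserve quasi-isomorphisms and total acyclicity.
\end{pg}

\section{The main result}

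\noindent
The first lemma supplies a substitute for the last nonvanishing Ext
functor. The map $\delta$ in its proof is a two-term version of the
Auslander--Buchweitz style approximation by a complex of finite
injective dimension that is used in \cite[proof of Thm.~2.2]{CSW}; see
also \cite{AB} and \cite[Lem.~2.18]{CFH}.

\begin{lem}
  \label{functor}
  Let $R$ be a ring and $X$ an $R$-complex with bounded homology such
  that $g=\Gid_R X$ is an integer. There exist a contravariant
  $R$-linear functor $C$ on $R$-modules and a natural map
  $\theta_T\colon C(T)\to\Ext_R^g(T,X)$ with these properties:
  \begin{enumerate}
  \item[\textup{(a)}] Every exact sequence $0\to T'\to T\to T''\to0$
    induces an exact sequence $C(T'')\to C(T)\to C(T')\to0$.
  \item[\textup{(b)}] If $T$ is injective, then $\theta_T$ is
    bijective. If $T$ is finitely generated and $\fp$ is a prime ideal
    such that $T_\fp$ has finite projective dimension over $R_\fp$,
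    then $(\theta_T)_\fp$ is bijective.
  \item[\textup{(c)}] There is a prime ideal $\fp$ with
    $C(R/\fp)_\fp\ne0$.
  \end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
  Take an injective resolution $X\to I$, let $Z$ be the module of
  cycles in $I_{-g}$, and let $d\colon I_{1-g}\to Z$ be given by the
  differential. Thus
  \begin{equation*}
    \Ext_R^g(T,X) \:=\: \Coker\Hom_R(T,d)\:.
  \end{equation*}
  By \ref{gid}(a) there is a totally acyclic complex $U$ with
  $Z=\Ker\partial^U_{-1}$. Let $\pi\colon U_0\to Z$ be given by
  $\partial_0^U$. In the complex
  \begin{equation}
    \label{seq}\tag{$*$}
    \Hom_R(T,U_1)\lra\Hom_R(T,U_0)\lra\Hom_R(T,Z)\lra0
  \end{equation}
  the homology modules at the two inner terms are $\HH_0$ and
  $\HH_{-1}$ of $\Hom_R(T,U)$. In particular, \eqref{seq} is exact for
  $T=I_{1-g}$, so $d=\pi\sigma$ for some $\sigma\colon I_{1-g}\to U_0$.
  Set
  \begin{equation*}
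    \delta=(\partial_1^U,\sigma)\colon U_1\oplus I_{1-g}\lra U_0
    \qquad\text{and}\qquad C(T)=\Coker\Hom_R(T,\delta)\:.
  \end{equation*}
  As $\pi\delta=(0,d)$, composition with $\pi$ induces a natural map
  $\theta_T\colon C(T)\to\Ext_R^g(T,X)$.

  (a) The source and target of $\delta$ are injective, so the snake
  lemma applies.

  (b) If \eqref{seq} is exact, then $\pi$ identifies
  $\Coker\Hom_R(T,\partial^U_1)$ with $\Hom_R(T,Z)$. Dividing both by
  the image of $\Hom_R(T,I_{1-g})$ shows that $\theta_T$ is bijective.
  This covers injective modules $T$. In the same way, $(\theta_T)_\fp$
  is bijective if \eqref{seq} is exact after localization at $\fp$.
  For $T$ and $\fp$ as in the statement that is the case: $U_\fp$ is an
  acyclic complex of injective $R_\fp$-modules, so
  $\Hom_R(T,U)_\fp\cong\Hom_{R_\fp}(T_\fp,U_\fp)$ is acyclic by
  \ref{tac}.

  (c) Suppose that $C(R/\fa)=0$ for all ideals $\fa$. The case $\fa=0$
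  shows that $\delta$ is surjective, and then
  $\Ext^1_R(R/\fa,\Ker\delta)\cong C(R/\fa)=0$ for all $\fa$. By Baer's
  criterion $\Ker\delta$ is injective, so $\delta$ splits and $C=0$.
  In view of (b), this contradicts \ref{gid}(c).

  We may therefore choose an ideal $\fp$ maximal with $C(R/\fp)\ne0$.
  Part (a), applied to a prime filtration of $R/\fp$, yields a prime
  $\fq\supseteq\fp$ with $C(R/\fq)\ne0$; hence $\fp=\fq$ is prime. For
  $y\in R\setminus\fp$, part (a) and maximality give an exact sequence
  \begin{equation*}
    0=C(R/(\fp+Ry))\lra C(R/\fp)\xrightarrow{\;y\;}C(R/\fp)\:.
  \end{equation*}
  Thus $C(R/\fp)$ embeds in its localization at $\fp$.
\end{proof}

From now on $\varphi\colon(R,\fm,k)\to(S,\fn)$ is a local
homomorphism, and $\Ek$ is the injective hull of $k$. Call an
$S$-complex \emph{homologically finite} if its homology is bounded and
degreewise finitely generated. Such a complex is isomorphic in
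$\Der(S)$ to a bounded complex of finitely generated $S$-modules, and
in proofs we take it to be one.

The next proof follows the classical one; compare
\cite[Prop.~3.1.13 and Thm.~3.1.17]{BH}. The modules $R_\fp/(\xx)$
serve as test modules in \cite[Lem.~2.1]{CSW} as well.

\begin{lem}
  \label{bass}
  If $N$ is a homologically finite $S$-complex with $\Gid_R N$ finite,
  then
  \begin{equation*}
    \Gid_R N \:=\: \depth R-\inf N \:=\: -\inf\RHom_R(\Ek,N)\:.
  \end{equation*}
\end{lem}

\begin{proof}[\bf Proof]
  If $\HH(N)=0$, then all three quantities are $-\infty$. Otherwise
  $g=\Gid_R N$ is an integer; let $C$ and $\theta$ be as in
  Lemma~\ref{functor} for $X=N$, and let $\fp$ be as in
  \ref{functor}(c). Choose a maximal $R_\fp$-regular sequence $\xx$ in
  $\fp R_\fp$, and let $T$ be the image of $R\to R_\fp/(\xx)$. The
  $R_\fp$-module $T_\fp=R_\fp/(\xx)$ has depth zero, so $\fp$ is
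  associated to $T$; that is, $R/\fp$ embeds in $T$. By
  \ref{functor}(a) the module $C(T)$ maps onto $C(R/\fp)$, whence
  $C(T)_\fp\ne0$. As $T_\fp$ has finite projective dimension,
  \ref{functor}(b) shows that
  \begin{equation*}
    F \::=\: \theta_T(C(T)) \:\subseteq\: \Ext_R^g(T,N)
  \end{equation*}
  is nonzero.

  We claim that $\fp=\fm$. If not, pick $y\in\fm\setminus\fp$.
  Multiplication by $y$ is injective on $T\subseteq R_\fp/(\xx)$, so it
  is surjective on $C(T)$ by \ref{functor}(a), and therefore $yF=F$.
  The $S$-module $\Ext_R^g(T,N)$ is finitely generated, as one sees by
  resolving $T$ by finitely generated free $R$-modules. Its submodule
  $SF$ is thus finitely generated and nonzero, and it satisfies
  $\varphi(y)SF=SF$. This contradicts Nakayama's lemma.

  Hence $T=R/(\xx)$, where $\xx$ is an $R$-regular sequence of length
  $t=\depth R$. The Koszul complex $K$ on $\xx$ is a free resolution of
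  $T$, and we get
  \begin{equation*}
    g \:=\: -\inf\RHom_R(T,N) \:=\: t-\inf(K\otimes_R N) \:=\: t-\inf N\:.
  \end{equation*}
  The first equality holds by \ref{gid}(b), since $F\ne0$, and the
  second by self-duality of $K$. For the third, set $s=\inf N$. The
  homology of $K\otimes_R N$ vanishes below degree $s$, and in degree
  $s$ it is $\HH_s(N)/(\xx)\HH_s(N)$, which is nonzero by Nakayama's
  lemma over $S$.

  Finally, $\Ext_R^g(\Ek,N)\cong C(\Ek)$ maps onto $C(k)=C(R/\fp)\ne0$
  by Lemma~\ref{functor}. Together with \ref{gid}(b) this gives
  $g=-\inf\RHom_R(\Ek,N)$.
\end{proof}

The theorem in the introduction is now proved. It remains to treat the
induced local homomorphism $\Rhat\to\Shat$ of the completions at the
maximal ideals.

The next statement is \cite[Lem.~2.2]{CW}; for $\varphi$ the identity
it goes back to Christensen, Frankild, and Iyengar, see
\cite[Thm.~3.6]{FF}. The proof below differs from the one in
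\cite{CW}. It first builds the completion from products, in the spirit
of Greenlees and May~\cite{GM}; for a related statement on derived
$\fm$-completion see \cite[Prop.~19.2.31]{book}, as quoted by
Kimura~\cite{Kim}. Its last paragraph is the standard cobase change
argument of \cite{CH} and \cite[Thm.~1.7]{CSW}. There we use that
flat modules over a ring of finite Krull dimension have finite
projective dimension; see Raynaud and Gruson
\cite[II, Thm.~3.2.6]{RG} and Jensen \cite[Prop.~6]{Jen}.

\begin{lem}
  \label{completion}
  If $N$ is a homologically finite $S$-complex with $\Gid_R N$ finite,
  then $\Gid_{\Rhat}(N\otimes_S\Shat)$ is finite.
\end{lem}

\begin{proof}[\bf Proof]
  Set $\Nhat=N\otimes_S\Shat$; we may assume that $\HH(\Nhat)\ne0$.
  Write $\fn=(s_1,\dots,s_e)$ and set $Q=S[[X_1,\dots,X_e]]$. The
  sequence $X_1-s_1,\dots,X_e-s_e$ is regular on $S[X_1,\dots,X_e]$,
  hence on the flat extension $Q$, and the quotient of $Q$ by it is
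  $\Shat$; see \cite[Thm.~8.12]{Mat}. Its Koszul complex $L$ over $Q$
  is thus a bounded resolution of the flat $S$-module $\Shat$ by flat
  $S$-modules, so $\Nhat\simeq N\otimes_S L$. As an $S$-module, each
  $L_j$ is a product of copies of $S$. Since $N$ is degreewise finitely
  presented, $N\otimes_S L_j$ is a product of copies of $N$. Up to
  shifts, these complexes are the subquotients in a finite filtration
  of $N\otimes_S L$, so $h=\Gid_R\Nhat$ is finite by \ref{closure}.

  Let $\iota\colon\Nhat\to I$ be an injective resolution over $R$. We
  show that the $\Rhat$-linear morphism
  \begin{equation*}
    \eta\colon\Nhat\lra\Hom_R(\Rhat,I)\:,\qquad \eta(v)(r)=\iota(rv)\:,
  \end{equation*}
  is a quasi-isomorphism. Evaluation at $1$ is a surjection
  $\varepsilon\colon\Hom_R(\Rhat,I)\to I$ with $\varepsilon\eta=\iota$
  and with kernel $\Hom_R(\Rhat/R,I)\simeq\RHom_R(\Rhat/R,\Nhat)$. As
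  $\Nhat$ is a bounded complex of finitely generated $\Shat$-modules,
  it suffices to see that $\Ext^i_R(\Rhat/R,M)=0$ for every such module
  $M$ and every $i$. Let $E$ be the injective hull of the residue field
  of $\Shat$. Matlis duality gives $M\cong\Hom_{\Shat}(A,E)$ for an
  artinian $\Shat$-module $A$, so
  \begin{equation*}
    \Ext^i_R(\Rhat/R,M)\:\cong\:\Hom_{\Shat}(\Tor_i^R(\Rhat/R,A),E)\:.
  \end{equation*}
  Every element of $A$ is killed by a power of $\fm$, so
  $A\to\Rhat\otimes_R A$ is bijective. As $\Rhat$ is flat over $R$, all
  the Tor modules vanish, as required.

  By \ref{gid}(a) the module $Z$ of cycles in $I_{-h}$ is a module of
  cycles in a totally acyclic $R$-complex $U$. Since $\Rhat$ has finite
  projective dimension over $R$, the complex $\Hom_R(\Rhat,U)$ of
  injective $\Rhat$-modules is acyclic by \ref{tac}. It is totally
  acyclic, because an injective $\Rhat$-module $J$ is injective over
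  $R$ and $\Hom_{\Rhat}(J,\Hom_R(\Rhat,U))\cong\Hom_R(J,U)$. Therefore
  \begin{equation*}
    \cdots\lra\Hom_R(\Rhat,I_{2-h})\lra\Hom_R(\Rhat,I_{1-h})
    \lra\Hom_R(\Rhat,Z)\lra0
  \end{equation*}
  is a bounded complex of Gorenstein injective $\Rhat$-modules. It is
  the soft truncation at degree $-h$ of $\Hom_R(\Rhat,I)$, which by
  \ref{gid}(b) has no homology below that degree. Via $\eta$ it is thus
  isomorphic to $\Nhat$ in $\Der(\Rhat)$.
\end{proof}

We arrive at the theorem of Christensen and Wu \cite[Thm.~2.3]{CW} in
its full form.

\begin{thm}
  \label{main}
  Let $\varphi\colon(R,\fm,k)\to(S,\fn)$ be a local homomorphism. For
  every homologically finite $S$-complex $N$ with $\Gid_R N$ finite
  there are equalities
  \begin{align*}
    \Gid_R N &\:=\: \depth R-\inf N\\
             &\:=\: -\inf\RHom_R(\Ek,N)\\
             &\:=\: \Gid_{\Rhat}(N\otimes_S\Shat)\:.
  \end{align*}
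\end{thm}

\begin{proof}[\bf Proof]
  The first two equalities are Lemma~\ref{bass}. The $\Shat$-complex
  $N\otimes_S\Shat$ is homologically finite, and by
  Lemma~\ref{completion} its Gorenstein injective dimension over
  $\Rhat$ is finite. Lemma~\ref{bass}, applied to $\Rhat\to\Shat$, and
  faithful flatness of completion now give
  \begin{equation*}
    \Gid_{\Rhat}(N\otimes_S\Shat) \:=\: \depth\Rhat-\inf(N\otimes_S\Shat)
    \:=\: \depth R-\inf N\:. \qedhere
  \end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and R.-O. Buchweitz, \emph{The homological
    theory of maximal Cohen--Macaulay approximations}, M\'em. Soc.
  Math. France (N.S.) \textbf{38} (1989), 5--37.

\bibitem{AIM} L.\,L. Avramov, S.~Iyengar, and C.~Miller,
  \emph{Homology over local homomorphisms}, Amer. J. Math.
  \textbf{128} (2006), 23--90.

\bibitem{Bas} H.~Bass, \emph{On the ubiquity of Gorenstein rings},
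  Math. Z. \textbf{82} (1963), 8--28.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings},
  Cambridge University Press, 1993.

\bibitem{survey} L.\,W. Christensen, H.-B. Foxby, and H.~Holm,
  \emph{Beyond totally reflexive modules and back}, in: Commutative
  algebra: Noetherian and non-Noetherian perspectives, Springer, 2011,
  101--143.

\bibitem{book} L.\,W. Christensen, H.-B. Foxby, and H.~Holm,
  \emph{Derived category methods in commutative algebra}, Springer
  Monographs in Mathematics, Springer, 2024.

\bibitem{CFH} L.\,W. Christensen, A.~Frankild, and H.~Holm, \emph{On
    Gorenstein projective, injective and flat dimensions---a
    functorial description with applications}, J. Algebra \textbf{302}
  (2006), 231--279.

\bibitem{CH} L.\,W. Christensen and H.~Holm, \emph{Ascent properties
    of Auslander categories}, Canad. J. Math. \textbf{61} (2009),
  76--108.

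\bibitem{CSW} L.\,W. Christensen and S.~Sather-Wagstaff,
  \emph{Transfer of Gorenstein dimensions along ring homomorphisms},
  J. Pure Appl. Algebra \textbf{214} (2010), 982--989.

\bibitem{CW} L.\,W. Christensen and D.~Wu, \emph{A Bass equality for
    Gorenstein injective dimension of modules finite over
    homomorphisms}, 2019, arXiv:1902.06017.

\bibitem{EJ} E.\,E. Enochs and O.\,M.\,G. Jenda, \emph{Gorenstein
    injective and projective modules}, Math. Z. \textbf{220} (1995),
  611--633.

\bibitem{FF} H.-B. Foxby and A.\,J. Frankild, \emph{Cyclic modules of
    finite Gorenstein injective dimension and Gorenstein rings},
  Illinois J. Math. \textbf{51} (2007), 67--82.

\bibitem{GM} J.\,P.\,C. Greenlees and J.\,P. May, \emph{Derived
    functors of $I$-adic completion and local homology}, J. Algebra
  \textbf{149} (1992), 438--453.

\bibitem{Jen} C.\,U. Jensen, \emph{On the vanishing of
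    $\varprojlim^{(i)}$}, J. Algebra \textbf{15} (1970), 151--166.

\bibitem{KTY} L.~Khatami, M.~Tousi, and S.~Yassemi, \emph{Finiteness
    of Gorenstein injective dimension of modules}, Proc. Amer. Math.
  Soc. \textbf{137} (2009), 2201--2207.

\bibitem{Kim} K.~Kimura, \emph{Complexes of finite Gorenstein flat and
    injective dimensions}, preprint, 2026, arXiv:2606.10248.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
  University Press, 1986.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude
    et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{TY} R.~Takahashi and Y.~Yoshino, \emph{Characterizing
    Cohen--Macaulay local rings by Frobenius maps}, Proc. Amer. Math.
  Soc. \textbf{132} (2004), 3177--3187.

\end{thebibliography}

\end{document}
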